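\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[theor]{Definition}
\newtheorem{ex}[theor]{Example}
\theoremstyle{remark}
\newtheorem{re}[theor]{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\def\KK{{\mathbb K}}
\def\GG{{\mathbb G}}
\def\UU{{\mathbb U}}

\begin{document}
\title[Automorphisms of Danielewski varieties: a short proof]{Automorphisms of Danielewski varieties:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaifullin proved that the automorphism group of a Danielewski variety is a semidirect product of a finite extension of a torus and a commutative unipotent group. We give a short self-contained proof of this theorem, valid over any field of characteristic zero. One divisibility argument, the same in all dimensions, replaces the rigidity theorems and the reductions of dimension used in earlier proofs.
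\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $\KK$ is a field of characteristic zero, not necessarily algebraically closed. The surfaces $xy^n=P(z)$ owe their fame to Danielewski~\cite{Da}, who found among them nonisomorphic surfaces with isomorphic cylinders. Their automorphisms were determined by Makar-Limanov~\cite{ML1,ML}, and wider families of surfaces were treated in~\cite{C,DP,BV}. To extend Danielewski's example to all dimensions, Dubouloz~\cite{D} studied the hypersurfaces
\begin{equation}\label{eqX}
xy_1^{k_1}\ldots y_m^{k_m}=z^d+s_{d-1}z^{d-1}+\ldots+s_0,\qquad s_j\in\KK[y_1,\ldots,y_m].
\end{equation}
As in~\cite{G}, we call such a hypersurface $X$ a {\it Danielewski variety} if $m\geq 1$, $d\geq 2$ and all $k_i\geq 2$. Dubouloz showed that every locally nilpotent derivation of $\KK[X]$ annihilates $y_1,\ldots,y_m$. For algebraically closed~$\KK$, Gaifullin~\cite[Theorem~7.15]{G} obtained the decomposition
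$$
\Aut(X)=\GG\rightthreetimes\UU(\partial).
$$
Here the {\it canonical group} $\GG$ permutes the $y_i$ and rescales the $y_i$ and $z$, while $\UU(\partial)$ shifts $z$ by multiples of $y_1^{k_1}\ldots y_m^{k_m}$.

The difficulty of this theorem lies in controlling the locally nilpotent derivations. In~\cite{G} they are degenerated to derivations of the variety $xy_1^{k_1}\ldots y_m^{k_m}=z^d$. These are described using the rigidity of the hypersurfaces $y_1^{k_1}\ldots y_m^{k_m}=P(z)$, which in turn requires torus gradings, an irreducibility criterion, extensions of the base field and a study of curves. A further analysis, of semisimple derivations, shows that automorphisms permute the $y_i$ up to scalars. Ghosh and Gupta~\cite{GG} proved Dubouloz's theorem in every characteristic and classified the varieties up to isomorphism. They use several successive filtrations and an induction on $m$ that starts from a known result on surfaces. The recent work of Evdokimova~\cite{E} on a larger class of varieties uses a chain of filtrations and the rigidity result of~\cite{G}. Closest to our proof is Alhajjar's description of the locally nilpotent derivations for $m=1$ in~\cite[Section~4.1.1]{A}. It needs only one filtration, and ends with a localization and the rigidity of a singular curve.

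In this paper we prove Gaifullin's theorem directly. The idea is to look at the {\it degree} of a homogeneous derivation rather than at its kernel. If a locally nilpotent derivation $\delta$ of the degenerate variety is homogeneous of nonnegative degree in $z$, then, depending on the residue of this degree modulo $d$, either $z$ divides $\delta(z)$, or $y_i^2$ divides $\delta(y_i)^2$ for all $i$. Each alternative quickly gives $\delta=0$. So we need no rigidity theorem, no induction on $m$ and no change of the base field. Semisimple derivations are not needed either: an automorphism turns out to multiply $y_1^{k_1}\ldots y_m^{k_m}$ by a constant, and so it permutes the prime factors of this monomial.

The remaining ingredients are known, and we include their proofs. The filtration by the degree in $z$ is the one used in~\cite{A,G}, and the method goes back to~\cite{ML}. That $\delta(z)=0$ forces $\delta=0$ is used in~\cite{A,GG}. Considering degrees modulo $d$ when a $d$-th root has been adjoined is an idea of Freudenburg and Moser-Jauslin~\cite{FM}. Lemma~\ref{conj} is a form of the standard argument with the plinth ideal, and the comparison of coefficients at the end of the proof follows~\cite{ML,G}.

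Section~\ref{der} recalls two elementary properties of locally nilpotent derivations. Section~\ref{tor} contains the divisibility argument. In Section~\ref{aut} we find all locally nilpotent derivations of $\KK[X]$, see Proposition~\ref{lnd}, and then all automorphisms, see Theorem~\ref{main}.

\section{Derivations}\label{der}

Let $C$ be a commutative $\KK$-algebra without zero divisors. A $\KK$-derivation $\delta$ of $C$ is {\it locally nilpotent} (an LND) if each element of $C$ is annihilated by some power of $\delta$. In this case $\exp(\delta)=\sum_{n\geq 0}\delta^n/n!$ is an automorphism of $C$. The derivations $g\delta$ with $g\in\Ker\delta$ are again LNDs, called the {\it replicas} of $\delta$. Their exponentials form a commutative group
$$
\UU(\delta)=\{\exp(g\delta)\mid g\in\Ker\delta\},
$$
the {\it big unipotent subgroup} corresponding to $\delta$. The following facts are standard, cf.~\cite[Chapter~1]{Fr}.

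\begin{lem}\label{div}
Let $\delta$ be an LND of $C$ and let $c\in C$. Then $\delta(c)=0$ in each of the following cases:

1) $c$ divides a nonzero element of $\Ker\delta$;

2) $c^n$ divides $\delta(c)^n$ for some $n\geq 1$.
\end{lem}
\begin{proof}
For $c\neq 0$ let $\nu(c)\geq 0$ be the largest integer $l$ with $\delta^l(c)\neq 0$. This is the degree in $t$ of the image of $c$ under the homomorphism $\exp(t\delta)\colon C\to C[t]$. Hence $\nu(cc')=\nu(c)+\nu(c')$, and $\nu$ does not increase when we pass from a nonzero element to its divisor. This gives 1). In case 2), if $\delta(c)\neq 0$, then $n\nu(c)\leq n\nu(\delta(c))=n(\nu(c)-1)$, which is absurd.
\end{proof}

\section{Toric Danielewski varieties}\label{tor}

From now on we fix $m\geq 1$ and $d,k_1,\ldots,k_m\geq 2$, and put
$$
R=\KK[y_1,\ldots,y_m],\qquad f=y_1^{k_1}\ldots y_m^{k_m},\qquad L=R[f^{-1}].
$$
We work inside the polynomial ring $L[z]$. The symbol $\deg$ always means the degree in $z$, with $\deg 0=-\infty$.

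Let $u=z^d/f$ and $B=R[u,z]\subset L[z]$. This is the coordinate ring of the toric Danielewski variety $uf=z^d$. By this relation, $B$ is spanned over $R$ by the monomials $u^qz^j$ with $j<d$. Thus $B$ is graded by the degree in $z$, and its components are
\begin{equation}\label{comp}
B_{qd+j}=Ru^qz^j,\qquad q\geq 0,\quad 0\leq j<d.
\end{equation}

\begin{lem}\label{key}
Let $\delta$ be an LND of $B$. Suppose that there is $r\geq 0$ such that $\delta(B_n)\subset B_{n+r}$ for all $n$. Then $\delta=0$.
\end{lem}
\begin{proof}
Suppose first that $d\nmid r+1$. By~\eqref{comp}, the element $\delta(z)\in B_{r+1}$ is divisible by $z$, so $\delta(z)=0$ by Lemma~\ref{div}(2). The other generators $u,y_1,\ldots,y_m$ divide $z^d$, so they lie in $\Ker\delta$ by Lemma~\ref{div}(1).

Now suppose that $d\mid r+1$. By~\eqref{comp}, the element $\delta(y_i)\in B_r$ is divisible by $z^{d-1}$. Since $k_i\geq 2$ and $2(d-1)\geq d$, in $B$ we have
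$$
y_i^2\ \mid\ uf=z^d\ \mid\ \delta(y_i)^2.
$$
Also, $\delta(u)\in B_{r+d}=uB_r$ is divisible by $u$. By Lemma~\ref{div}(2), $\delta$ annihilates $u$ and all $y_i$. Hence it annihilates $uf=z^d$, and therefore $z$.
\end{proof}

\section{Automorphisms of Danielewski varieties}\label{aut}

Let $X$ be the Danielewski variety~\eqref{eqX}, and let $P\in R[z]$ be the right-hand side of its equation. As in~\cite{G}, we take $z+s_{d-1}/d$ as a new coordinate $z$ and so assume that $s_{d-1}=0$. The polynomial $xf-P$ is irreducible, because it is linear in $x$ and no $y_i$ divides $P$. So $A=\KK[X]$ is a domain, and inverting $f$ we get
$$
A=R[x,z]\subset L[z],\qquad x=P/f.
$$
We identify $\Aut(X)$ with the group of $\KK$-algebra automorphisms of $A$.

Put $A_n=\{p\in A\mid \deg p\leq n\}$. The relation $P-xf=0$ is a monic equation of degree $d$ for $z$ over $R[x]$. Hence $A$ is spanned over $R$ by the monomials $x^qz^j$ with $q\geq0$ and $0\leq j<d$. Their degrees $qd+j$ are pairwise distinct, so
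\begin{equation}\label{basis}
A_n=\bigoplus_{qd+j\leq n,\ j<d}Rx^qz^j.
\end{equation}
In particular,
\begin{equation}\label{low}
A_0=R,\qquad A_1=R\oplus Rz,\qquad A_{d-1}\subset R[z].
\end{equation}

\begin{de}
The {\it canonical LND} $\partial$ of $A$ is the restriction of the derivation $f\frac{\partial}{\partial z}$ of $L[z]$. Explicitly, $\partial(y_i)=0$, $\partial(z)=f$ and $\partial(x)=P'$, where $P'$ is the derivative of $P$ in $z$.
\end{de}

Clearly, $\Ker\partial=A_0=R$ and $\Ker\partial^2=A_1$.

\begin{prop}\label{lnd}
The LNDs of $A$ are exactly the replicas $h\partial$, $h\in R$.
\end{prop}
\begin{proof}
Let $D\neq 0$ be an LND of $A$, and let $r$ be the maximum of $\deg D(v)-\deg v$ over $v\in\{x,y_1,\ldots,y_m,z\}$. By~\eqref{basis} and the Leibniz rule, $D(A_n)\subset A_{n+r}$ for all $n$.

Assume that $r\geq 0$. For $p\in A_n$ denote by $\pi_n(p)\in Lz^n$ the term of degree $n$ in $p$. The leading term of $x^qz^j$ is $u^qz^j$. So, by~\eqref{comp} and~\eqref{basis}, $\pi_n$ maps $A_n$ onto $B_n$ with kernel $A_{n-1}$. Therefore the formula
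$$
\delta(\pi_n(p))=\pi_{n+r}(D(p)),\qquad p\in A_n,
$$
defines a linear map $\delta\colon B\to B$ with $\delta(B_n)\subset B_{n+r}$. It is a derivation, since $\pi_{n+l}(pw)=\pi_n(p)\pi_l(w)$ for $p\in A_n$ and $w\in A_l$. It is locally nilpotent, since $\delta^l(\pi_n(p))=\pi_{n+lr}(D^l(p))$. It is nonzero on the leading term of a generator $v$ at which the maximum $r$ is attained. This contradicts Lemma~\ref{key}.

Thus $r<0$, and~\eqref{low} gives $D(R)=0$, $D(z)\in R$ and $D(x)\in R[z]$. Applying $D$ to $xf=P$ we get $fD(x)=P'D(z)$. The coefficients of $z^{d-1}$ in this equality show that $D(z)=hf$ for some $h\in R$. Then $D(x)=hP'$, and $D=h\partial$.
\end{proof}

\begin{lem}\label{conj}
Let $\psi\in\Aut(X)$. Then $\psi(R)=R$, and there are $h,a\in\KK^\times$ and $b\in R$ such that
$$
\psi\partial\psi^{-1}=h\partial,\qquad \psi(z)=az+b,\qquad \psi(f)=haf.
$$
\end{lem}
\begin{proof}
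By Proposition~\ref{lnd}, $\psi\partial\psi^{-1}=h\partial$ with $0\neq h\in R$, and so $\psi\partial^2\psi^{-1}=h^2\partial^2$. Taking kernels, we obtain $\psi(R)=R$ and $R+R\psi(z)=R+Rz$. Hence $\psi(z)=az+b$ with $a\in R^\times=\KK^\times$ and $b\in R$. Conjugation by $\psi$ permutes the set $R\partial$ of all LNDs and maps it onto $Rh\partial$, so $h\in\KK^\times$. Finally, $\psi(f)=\psi(\partial(z))=h\partial(\psi(z))=haf$.
\end{proof}

Let $G$ be the group of all $\KK$-automorphisms of the field $\KK(y_1,\ldots,y_m,z)$ of the form
\begin{equation}\label{mon}
y_i\mapsto t_iy_{\sigma(i)},\qquad z\mapsto az,
\end{equation}
where $t_1,\ldots,t_m,a\in\KK^\times$ and $\sigma$ is a permutation with $k_{\sigma(i)}=k_i$ for all $i$.

\begin{de}[\cite{G}]
The {\it canonical group} of $X$ is $\GG=\{\gamma\in G\mid\gamma(A)=A\}$.
\end{de}

Since $\KK(y_1,\ldots,y_m,z)$ is the field of fractions of $A$, we may regard $\GG$ as a subgroup of $\Aut(X)$.

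\begin{theor}[Gaifullin]\label{main}
For every Danielewski variety $X$, the subgroup $\UU(\partial)$ is normal in $\Aut(X)$, and
$$
\Aut(X)=\GG\rightthreetimes\UU(\partial).
$$
\end{theor}
\begin{proof}
Take $\psi\in\Aut(X)$, and let $h,a,b$ be as in Lemma~\ref{conj}. For $g\in R$ we have
\begin{equation}\label{norm}
\psi\exp(g\partial)\psi^{-1}=\exp(h\psi(g)\partial),
\end{equation}
so $\UU(\partial)$ is normal. The automorphism $\exp(g\partial)$ fixes $R$ pointwise and sends $z$ to $z+gf$. Hence it lies in $\GG$ only for $g=0$. It remains to show that $\psi\in\UU(\partial)\,\GG$.

The restriction of $\psi$ to the factorial ring $R$ is an automorphism that multiplies $f$ by a constant. So it permutes the prime factors of $f$ up to constants and preserves their multiplicities. That is, $\psi(y_i)=t_iy_{\sigma(i)}$ with $t_i$ and $\sigma$ as in~\eqref{mon}.

Next, apply $\psi$ to $xf=P$. Since $s_{d-1}=0$, we get
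$$
f\cdot\bigl(ha\,\psi(x)-a^dx\bigr)=\psi(P)-a^dP=da^{d-1}b\,z^{d-1}+(\text{terms of lower degree}).
$$
Thus $ha\,\psi(x)-a^dx$ lies in $A_{d-1}\subset R[z]$, and therefore $f$ divides $b$ in $R$. Write $b=agf$ with $g\in R$. Then $\exp(-g\partial)\circ\psi$ is an automorphism of $A$ that sends $y_i$ to $t_iy_{\sigma(i)}$ and $z$ to $a(z-gf)+b=az$. So it belongs to $\GG$.
\end{proof}

For completeness we also recover the equations of $\GG$ and the two corollaries given in~\cite[Section~7]{G}.

\begin{re}\label{expl}
Let $\gamma\in G$ be given by~\eqref{mon}, and put $c=t_1^{k_1}\ldots t_m^{k_m}$. Then
$$
c\,\gamma(x)-a^dx=\frac{1}{f}\sum_{j=0}^{d-2}a^j\bigl(\gamma(s_j)-a^{d-j}s_j\bigr)z^j.
$$
If $\gamma\in\GG$, then this element lies in $R[z]$ by~\eqref{low}. Conversely, if it lies in $R[z]$, then $\gamma(A)=R[\gamma(x),z]=A$. Hence $\GG$ is defined in $G$ by the congruences
$$
\gamma(s_j)\equiv a^{d-j}s_j \pmod{fR},\qquad 0\leq j\leq d-2.
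$$
In particular, $\GG$ is closed in $G$. For algebraically closed $\KK$ it is therefore a finite extension of a torus.
\end{re}

\begin{cor}
Commutativity of $\Aut(X)$ is equivalent to $\GG=\{\mathrm{id}\}$. If no value occurs more than four times among $k_1,\ldots,k_m$, then $\Aut(X)$ is solvable.
\end{cor}
\begin{proof}
If $\GG$ is trivial, then $\Aut(X)=\UU(\partial)$ is commutative. Conversely, let $\psi\in\GG$ commute with $\UU(\partial)$. By~\eqref{norm}, $h\psi(g)=g$ for all $g\in R$. So $h=1$ and $\psi$ fixes $R$ pointwise. Now $\psi(f)=haf$ gives $a=1$, that is, $\psi=\mathrm{id}$.

Under the assumption on the $k_i$, the permutations $\sigma$ in~\eqref{mon} form a product of symmetric groups of degree at most four. Then $G$ is solvable, and hence so are $\GG$ and $\Aut(X)$.
\end{proof}

\begin{ex}
Suppose that all $s_j$ are constants. The congruences of Remark~\ref{expl} reduce to $P(az)=a^dP(z)$ and put no restriction on $\sigma$ and the $t_i$. So Theorem~\ref{main} gives the description of the automorphisms of the variety $xy_1^{k_1}\ldots y_m^{k_m}=P(z)$ obtained in~\cite[Theorem~6.4]{G}.
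\end{ex}

\end{document}
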